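# The exponent 3/10 in the vanishing viscosity limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kelliher proved that two-dimensional no-slip Navier–Stokes flows cannot converge to an Euler flow at rate $o(\nu^{1/2})$ in the energy norm unless the total initial vorticity is zero. We prove that the error is at least $c\nu^{3/10}$, in every dimension and for every Leray–Hopf solution, whenever the Euler velocity is nonzero somewhere on the boundary. The bound persists when the data and force are perturbed by $O(\nu^{3/10})$. In that class it is attained in three dimensions, with no logarithmic loss. In particular, the Prandtl rate $\nu^{1/4}$ is not a lower bound in that class. We also obtain universal lower bounds on the dissipation and on the work of wall friction.

## 1. Introduction

### Setting

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded domain with $C^2$ boundary $\Gamma$ and outer normal $n$. Write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$. Let $H$ be the space of divergence-free $L^2$ fields tangent to $\Gamma$.

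Fix an Euler solution $\bar u\in C^1([0,T]\times\overline\Omega)$ with force $\bar f\in L^1(0,T;L^2)$. Thus $\bar u(t)\in H$ and $\partial_t\bar u+\bar u\cdot\nabla\bar u-\bar f\perp H$. We say that $\bar u$ **slips** if it is not identically zero on $[0,T]\times\Gamma$.

Let $u\in C_w([0,T];H)\cap L^2(0,T;H^1_0)$ be any Leray–Hopf solution with viscosity $\nu\in(0,1]$ and force $f\in L^1(0,T;L^2)$. We use two properties of $u$. The first is the energy inequality
$$
\tfrac12\|u(t)\|^2+D(t)\le\tfrac12\|u(0)\|^2+\int_0^t(f,u),\qquad D(t):=\nu\int_0^t\|\nabla u\|^2 .
$$
The second is the weak formulation. For $\xi$ Lipschitz on $[0,T]\times\overline\Omega$ with $\xi(t)\in H$, put
$$
\mathcal W_t(\xi)=-\big[(u,\xi)\big]_0^t+\int_0^t\Big\{(u,\partial_t\xi)+(u,u\cdot\nabla\xi)-\nu(\nabla u,\nabla\xi)+(f,\xi)\Big\}. \tag{1}
$$
The weak formulation, after the usual density argument, says that $\mathcal W_t(\xi)=0$ if $\xi$ vanishes on $\Gamma$. Hence $\mathcal W_t(\xi)$ depends only on $\xi|_\Gamma$. For regular solutions it equals $-\nu\int_0^t\!\int_\Gamma\partial_nu\cdot\xi$.

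Set $w=u-\bar u$ and
$$
F=\sup_{t\le T}\|w(t)\|,\qquad G=\int_0^T\|f-\bar f\|,\qquad D=D(T),\qquad W=\sup_{t\le T}|\mathcal W_t(\bar u)| .
$$
These are the error, the discrepancy of the forces, the dissipation and the friction work. In two dimensions, $-\mathcal W_t(\bar u)$ is Kelliher's boundary integral $\nu\int_0^t\!\int_\Gamma\omega\,\bar u\cdot\tau$.

Constants in $\lesssim$ and $\asymp$, and the meaning of "small $\nu$", depend only on $\Omega,T,\bar u,\bar f$.

### Previous results

Kato [9] proved that if $\|w(0)\|\to0$ and $G\to0$, then $F\to0$ if and only if $D\to0$. Whether this convergence always holds is open. For identical data and forces, Kelliher [10] proved the following.

- **Rate** (Theorem 6.1). If $d=2$ and $F=o(\nu^{1/2})$, then $\int_\Omega\operatorname{curl}\bar u(0)=0$.
- **Boundary criterion** (Theorem 8.1). If $d=2$, convergence is equivalent to the vanishing of the boundary integral above.
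- **Vorticity** (Theorem 3.1). If $\bar u$ slips and $F\to0$, the vorticity is unbounded in $L^\infty_tL^p_x$ for every $p>1$. No rate is given.

Wall-stress criteria are also due to Bardos and Titi [1]. For Leray–Hopf solutions in three dimensions, Vasseur and Yang [14] bound the limiting squared error and dissipation by the limiting friction work. They bound the latter by the $2/3$ power of the limiting dissipation in Kato's layer.

When a Prandtl expansion can be justified, the error of a slipping flow has order $\nu^{1/4}$. Such results need extra structure, such as analyticity [12], vorticity supported away from the wall [11], or symmetry [8]. For general data, I know of no lower bound on $F$ better than Kelliher's.

### New results

**Theorem 1 (identical data and forces).** Suppose that $\bar u$ slips, $u(0)=\bar u(0)$ and $f=\bar f$. Then, for all small $\nu$,
$$
F\gtrsim\|u-\bar u\|_{L^2((0,T)\times\Omega)}\gtrsim\nu^{3/10},\qquad D\gtrsim\nu^{3/5},\qquad W\gtrsim\nu^{1/2}. \tag{2}
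$$
Moreover,
$$
F^2+D\lesssim W\lesssim\min\{F^{4/3},\,D^{2/3}\}. \tag{3}
$$

In two dimensions $\int_\Omega\operatorname{curl}\bar u(0)=\int_\Gamma\bar u(0)\cdot\tau$, so nonzero total vorticity implies slip. Theorem 1 therefore improves Kelliher's rate theorem in its exponent, its hypothesis and its range of dimensions.

The slip hypothesis cannot be weakened. Without slip $W=0$, and (6) below gives $F\lesssim\nu^{1/2}$. So for identical data and forces there is a gap: **either $F\lesssim\nu^{1/2}$ or $F\gtrsim\nu^{3/10}$.**

The bound on $D$ says that $\|\operatorname{curl}u\|_{L^2((0,T)\times\Omega)}\gtrsim\nu^{-1/5}$, whether or not $u$ converges. In (3), the new inequality is $W\lesssim F^{4/3}$, which makes the boundary criterion quantitative in both directions. The other two inequalities in (3) are versions of estimates in [9, 10, 14].

**Theorem 2 (perturbed data and forces).** Suppose that $\bar u$ slips. For every initial velocity in $H$ and every force with $G\le1$,
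$$
F^4\,(F+G)\gtrsim\nu^{3/2}. \tag{4}
$$
In particular, $G=O(\nu^{3/10})$ implies $F\gtrsim\nu^{3/10}$.

To state the matching construction, use cylindrical coordinates $(r,\alpha,h)$ in $\mathbb R^3$. Let $\Sigma$ be a smooth, bounded, simply connected domain in the $(r,h)$-plane with $\overline\Sigma\subset\{r>0\}$. Rotating $\Sigma$ about the axis gives a solid torus $\Omega$.

**Theorem 3 (sharpness).** In this domain, let $\bar u=U(t,r,h)e_\alpha$ be any Euler solution with $U$ smooth on $[0,T]\times\overline\Sigma$. For example, one may take any $U=U(r)$ and $\bar f=0$. For all small $\nu$ and all $\gamma\in[\nu^{3/10},1]$, there are a force $f$ and a Leray–Hopf solution $u$ with
$$
u(0)=\bar u(0),\qquad G\lesssim\gamma,\qquad F\lesssim\nu^{3/8}\gamma^{-1/4}.
$$
The solution is bounded and is smooth for $t>0$.

Thus (4) is attained throughout this range of $\gamma$. Taking $\gamma=\nu^{3/10}$ shows that for each slipping flow of this type, such as rigid rotation,
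$$
\inf\,(F+G)\asymp\nu^{3/10},
$$
where the infimum is over all forces and Leray–Hopf solutions with $u(0)=\bar u(0)$.

**Scope.** The examples are three-dimensional and use a small $\nu$-dependent force, as allowed in [9, 14]. I do not decide whether $3/10$ is optimal when $f=\bar f$ exactly, or when $d=2$.

## 2. The lower bounds

The idea is to estimate the friction with a Kato corrector much wider than the viscous layer, and to compare the result with the dissipation forced by the trace inequality. We first construct the corrector of [9] under our regularity assumptions. Let $\rho=\operatorname{dist}(\cdot,\Gamma)$.

**Lemma 4.** For each $0<L\le1$ there is a divergence-free field $b$, Lipschitz in $(t,x)$ and supported in $\{\rho\le L\}$, such that $b=\bar u$ on $\Gamma$ and
$$
|b|+|\partial_tb|+|\bar u\cdot\nabla b|\lesssim1,\qquad|\nabla b|\lesssim L^{-1}. \tag{5}
$$

*Proof.* Fix $L_0\le1$ such that $\rho$ is $C^2$ on the closed collar $\{\rho\le2L_0\}$. There the skew matrix $B_{ij}=\bar u_i\partial_j\rho-\bar u_j\partial_i\rho$ is $C^1$. Let $m$ be a mollifier supported in the ball of radius $1/2$. For $\rho(x)\le L_0$, set
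$$
B^*(t,x)=\int B(t,x+\rho(x)a)\,m(a)\,da .
$$
Then $B^*$ is skew, equals $B$ on $\Gamma$, and has bounded first derivatives.

Each first derivative is a sum of terms $c(x)\int k(t,x+\rho a)\tilde m(a)\,da$, with $c\in C^1$, $k$ bounded and $\tilde m\in C_c^\infty$. Change variables to $x'=x+\rho a$ and differentiate the kernel. This gives $|\nabla\partial_tB^*|+|\nabla^2B^*|\lesssim\rho^{-1}$.

Let $\chi(\rho)=\rho\,\zeta(\rho/(L_0L))$, where $\zeta$ is a smooth cutoff equal to $1$ near $0$ and supported in $[0,1)$. Then $|\chi|\lesssim\rho$, $|\chi'|\lesssim1$ and $|\chi''|\lesssim L^{-1}$. Define
$$
b_i=\partial_j\big(\chi(\rho)B^*_{ij}\big)=\chi'B^*_{ij}\partial_j\rho+\chi\,\partial_jB^*_{ij}.
$$
Skew symmetry gives $\operatorname{div}b=0$. On $\Gamma$ we have $b=B\nabla\rho=\bar u$. The bounds above give $|b|+|\partial_tb|\lesssim1$ and
$$
\partial_kb_i=\chi''B^*_{ij}\,\partial_j\rho\,\partial_k\rho+O(1).
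$$
Finally, $\bar u\cdot\nabla\rho$ is $C^1$ and vanishes on $\Gamma$, so it is $O(L)$ on the support of $b$. This proves (5). ∎

Write $F_2=\|w\|_{L^2((0,T)\times\Omega)}$, so that $F_2\lesssim F$.

**Lemma 5.** For $t\le T$ and $0<L\le1$,
$$
\|w(t)\|^2+D(t)\lesssim|\mathcal W_t(\bar u)|+\|w(0)\|^2+\int_0^t\|w\|^2+FG+\nu, \tag{6}
$$
$$
|\mathcal W_t(\bar u)|\lesssim L^{1/2}\big(\|w(0)\|+\|w(t)\|+F_2+G\big)+\frac{F_2^2}{L}+\Big(\frac{\nu D(t)}L\Big)^{1/2}. \tag{7}
$$
If $f=\bar f$, then also
$$
W\lesssim FL^{1/2}+L+\frac{LD}{\nu}+\Big(\frac{\nu D}L\Big)^{1/2}. \tag{8}
$$
If $\bar u$ slips, there is $T_1<T$, depending only on $\bar u$, such that
$$
\nu\lesssim F_2^2\,\big(D(T_1)+\nu\big). \tag{9}
$$

*Proof.* Expand $\frac12\|w\|^2=\frac12\|u\|^2-(u,\bar u)+\frac12\|\bar u\|^2$. Use the energy inequality for the first term, (1) with $\xi=\bar u$ for the second, and the Euler energy identity for the third. The Euler equation and $(\bar u,w\cdot\nabla\bar u)=0$ give
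$$
(u,\partial_t\bar u+u\cdot\nabla\bar u)=(u,\bar f)+(w,w\cdot\nabla\bar u).
$$
Therefore
$$
\big[\tfrac12\|w\|^2\big]_0^t+D(t)\le\mathcal W_t(\bar u)+\int_0^t\Big\{(f-\bar f,w)-(w,w\cdot\nabla\bar u)+\nu(\nabla u,\nabla\bar u)\Big\}.
$$
The last term contributes at most $\frac12D(t)+C\nu$. This proves (6).

Since $\bar u-b$ vanishes on $\Gamma$, we have $\mathcal W_t(\bar u)=\mathcal W_t(b)$. Testing the Euler equation with $b$ gives
$$
0=-\big[(\bar u,b)\big]_0^t+\int_0^t\big\{(\bar u,\partial_tb)+(\bar u,\bar u\cdot\nabla b)+(\bar f,b)\big\}.
$$
Subtract this from (1) with $\xi=b$. Since $w\in H$, we have $(\bar u,w\cdot\nabla b)=-(b,w\cdot\nabla\bar u)$. Hence
$$
\begin{aligned}
\mathcal W_t(\bar u)={}&-\big[(w,b)\big]_0^t+\int_0^t\big\{(w,\partial_tb+\bar u\cdot\nabla b)-(b,w\cdot\nabla\bar u)+(f-\bar f,b)\big\}\\
&+\int_0^t\big\{(w,w\cdot\nabla b)-\nu(\nabla u,\nabla b)\big\}.
\end{aligned}
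$$
By Lemma 4, the fields $b$, $\partial_tb$ and $\bar u\cdot\nabla b$ have $L^2$ norm $O(L^{1/2})$. Also $\|\nabla b\|_\infty\lesssim L^{-1}$ and $\|\nabla b\|\lesssim L^{-1/2}$. This proves (7).

For (8), estimate (1) with $\xi=b$ directly. Writing $u=w+\bar u$ shows that $(u,b)$ and $(u,\partial_tb)$ are $O(FL^{1/2}+L)$. The force term is $(\bar f,b)=(\partial_t\bar u+\bar u\cdot\nabla\bar u,b)=O(L)$. Poincaré's inequality in the layer gives
$$
|(u,u\cdot\nabla b)|\lesssim L^{-1}\|u\|_{L^2(\rho<L)}^2\lesssim L\|\nabla u\|^2 .
$$
The viscous term is estimated as before.

For (9), choose $T_1<T$ with $\int_0^{T_1}\!\int_\Gamma|\bar u|^2>0$. Since $w=-\bar u$ on $\Gamma$ for almost every time, the trace and Poincaré inequalities give
$$
1\lesssim\int_0^{T_1}\|w\|\,\|w\|_{H^1}\lesssim\int_0^{T_1}\|w\|\,(1+\|\nabla u\|)\lesssim F_2\Big(1+\frac{D(T_1)}\nu\Big)^{1/2}.\qquad∎
$$

**Proof of Theorem 2.** We may assume $F\le1$, and $F>0$ by (9). Combine (6) and (7) at $t=T$, and absorb the factor $D^{1/2}$ by Young's inequality:
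$$
D+\nu\lesssim F(F+G)+L^{1/2}(F+G)+\frac{F^2+\nu}{L}.
$$
Taking $L=1$ gives $D+\nu\lesssim1$, and then (9) gives $\nu\lesssim F^2$. Now take $L=\big(F^2/(F+G)\big)^{2/3}\le1$. Since $F(F+G)\le2$, we obtain
$$
D+\nu\lesssim F^{2/3}(F+G)^{2/3}.
$$
By (9), $\nu\lesssim F^{8/3}(F+G)^{2/3}$, which is (4). ∎

**Proof of Theorem 1.** Here $w(0)=0$ and $G=0$. The energy inequality gives $F+D\lesssim1$, so $\nu\lesssim F_2^2$ by (9).

*The error.* Choose $t\in[T_1,T]$ with $\|w(t)\|\lesssim F_2$. Using (6), (7) and Young's inequality at this time gives
$$
D(T_1)+\nu\le D(t)+\nu\lesssim L^{1/2}F_2+F_2^2/L .
$$
Take $L=cF_2^{2/3}$, with $c$ fixed so that $L\le1$. The right side is then $O(F_2^{4/3})$, and (9) gives $\nu\lesssim F_2^{10/3}$. This is the first bound in (2).

*Friction and error.* Gronwall's lemma in (6) gives $F^2+D\lesssim W+\nu$. Since $F^2\gtrsim\nu^{3/5}$, the term $\nu$ can be absorbed for small $\nu$. Thus $F^2+D\lesssim W$.

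Use (7) with $L=cF^{2/3}$, together with $\nu\lesssim F^2$ and $D\lesssim W$. This gives $W\lesssim F^{4/3}+F^{2/3}W^{1/2}$, hence $W\lesssim F^{4/3}$.

*Friction and dissipation.* In (8), use $F\lesssim W^{1/2}$ and Young's inequality to absorb the first term. Then choose $L=\nu(D+\nu)^{-1/3}\le\nu^{2/3}$. This gives $W\lesssim(D+\nu)^{2/3}$. By (9),
$$
\nu\lesssim F^2(D+\nu)\lesssim W(D+\nu)\lesssim(D+\nu)^{5/3}.
$$
For small $\nu$ it follows that $D\gtrsim\nu^{3/5}$ and $D+\nu\asymp D$, which completes (3). Finally, $W\gtrsim F^2+D\ge2(F^2D)^{1/2}\gtrsim\nu^{1/2}$. ∎

**Remark.** The bound $W\gtrsim\nu^{1/2}$ is attained without forcing. In a disc take $\bar u=x^\perp$. Then $u=e^{\nu t\Delta}\bar u$, where $\Delta$ is the Dirichlet Laplacian. Since $\nabla\bar u$ is constant and skew, (1) gives $\mathcal W_t(\bar u)=(\bar u,(1-e^{\nu t\Delta})\bar u)$. By the spectral theorem this lies between $0$ and $2\|b\|^2+2\nu t\|\nabla(\bar u-b)\|^2\lesssim L+\nu/L$. Take $L=\nu^{1/2}$.

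## 3. A model layer

To prove Theorem 3, we keep the boundary layer thin with weak rolls whose axes follow the Euler flow. To leading order, the deficit of streamwise velocity is a passive scalar, which the rolls carry away from the wall.

The rolls branch as they approach the wall, an idea taken from Busse [3] and Doering–Tobasco [4]. Treating one velocity component as a scalar advected by a forced flow is also familiar; see [2]. We need a pointwise bound on the scalar. We obtain it from a barrier based on Taylor's effective diffusivity [13] and on perturbed test functions in the style of Evans [5].

Constants in this section are absolute. Let $R=2^N$ with $N\ge3$ an integer. The variables are $s\ge1$, with the wall at $s=1$, and a periodic variable $Z$. Write $\langle\cdot\rangle$ for the mean in $Z$, and set
$$
\|k\|_*^2=\int_1^\infty\langle k^2\rangle\,ds,\qquad\{\Psi,k\}=\Psi_Zk_s-\Psi_sk_Z,\qquad\mathcal Lk=\{\Psi,k\}-k_{ss}-k_{ZZ}.
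$$
Define
$$
\mu(s)=s^{-1/16}+(s/R)^{1/16},\qquad A(s)=s^{3/4}\mu^{-1},\qquad\ell(s)=s^{1/4}\mu^2 .
$$
Here $A$ will be the size of the stream function and $\ell$ the width of the rolls. All three functions change by bounded factors when $s$ does. On $[1,3R]$,
$$
\mu\lesssim1,\qquad\mu^{-1}\le(R/s)^{1/16},\qquad1\lesssim A\lesssim R^{3/4},\qquad A\ell=\mu s,\qquad\ell\lesssim s. \tag{10}
$$
Also $\int_1^R\mu\,ds/s\le32$. This summability over scales is what prevents a logarithmic loss.

**Proposition 6.** There are smooth functions $\Psi,\Theta$ on $\{s\ge1\}$, of period $2\pi\lambda$ in $Z$, where $\lambda\in2^{\mathbb Z}$ and $\lambda\lesssim R^{1/4}$, with the following properties.

1. $\Psi=0$ for $s\le3/2$ and for $s\ge3R$. Moreover $|\partial_s^i\partial_Z^k\Psi|\lesssim_{i,k}A\,s^{-i}\ell^{-k}$.
2. $0\le\Theta\le1$, with $\Theta=1$ at $s=1$ and $\Theta=0$ for $s\ge R$. Moreover
$$
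\|\Theta\|_*+\|\nabla_{s,Z}\Theta\|_*\lesssim1,\qquad\|\mathcal L\Theta\|_*\lesssim R^{-1/2}.
$$

*Proof.* Let $\kappa\in(0,1)$ be a small absolute constant, to be fixed in Step 2. Until then, all constants are independent of $\kappa$.

**Step 1: the rolls.** Fix $\beta\in C_c^\infty((3/4,3))$ with $0\le\beta\le1$ and $\beta=1$ on $[1,2]$. Let $\lambda_j$ be the largest element of $2^{\mathbb Z}$ not exceeding $\kappa\ell(2^j)$. Set
$$
\Psi(s,Z)=\sum_{j=1}^NA(2^j)\,\beta(2^{-j}s)\sin(Z/\lambda_j),\qquad\lambda=\max_{j\le N}\lambda_j .
$$
At each $s$ at most two terms are active, and they have $2^j\asymp s$ and $\lambda_j\asymp\kappa\ell(s)$. Therefore
$$
|\partial_s^i\partial_Z^k\Psi|\lesssim A\,s^{-i}(\kappa\ell)^{-k}. \tag{11}
$$
Once $\kappa$ is fixed, this gives property 1.

On $[1,R]$ define
$$
K=1+\langle\Psi^2\rangle,\qquad J(s)=1+\int_1^s\mu(s')\frac{ds'}{s'},\qquad q=J/K .
$$
We claim that $K\asymp A^2$. The upper bound follows from (10) and (11). For $2\le s\le R$, some $j$ has $\beta(2^{-j}s)=1$. All the sine coefficients are nonnegative, so Parseval's identity gives $\langle\Psi^2\rangle\ge A(2^j)^2/2$, even if two frequencies coincide. For $s\le2$ we have $A\asymp1\le K$. This proves the claim.

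Since $1\le J\le33$, $|J^{(i)}|\lesssim s^{-i}$ and $|K^{(i)}|\lesssim A^2s^{-i}$, it follows that
$$
q>0,\qquad|q^{(i)}|\lesssim A^{-2}s^{-i}. \tag{12}
$$

**Step 2: a barrier.** Let $\partial_Z^{-1}$ denote the mean-zero antiderivative of a mean-zero function. For $1\le s\le R$, define $\Phi=\Phi_0+\Phi_1+\Phi_2$ by
$$
\Phi_0=R^{-1/2}+\int_s^Rq,\qquad\Phi_1=-q\,\partial_Z^{-1}\Psi,\qquad\Phi_2=\partial_Z^{-2}\big(Q-\langle Q\rangle\big),\qquad Q=\{\Psi,\Phi_1\}.
$$
By construction, $\{\Psi,\Phi_0\}=\partial_Z^2\Phi_1$ and $Q-\partial_Z^2\Phi_2=\langle Q\rangle$. Since $Q=\partial_s(\Psi_Z\Phi_1)-\partial_Z(\Psi_s\Phi_1)$,
$$
\langle Q\rangle=\partial_s\langle\Psi_Z\Phi_1\rangle=\big(q\langle\Psi^2\rangle\big)'.
$$
Hence $-\Phi_0''+\langle Q\rangle=(qK)'=\mu/s$. We obtain the exact identity
$$
\mathcal L\Phi=\frac\mu s-\partial_s^2\Phi_1+\{\Psi,\Phi_2\}-\partial_s^2\Phi_2. \tag{13}
$$

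The formula for $\Psi$ and (12) give
$$
|\partial_s^i\partial_Z^k\Phi_1|\lesssim\frac{\kappa\ell}{A}\,s^{-i}(\kappa\ell)^{-k}. \tag{14}
$$
Near any $s$, the function $Q$ is a sum of boundedly many terms $c(s)e^{\mathrm i\omega Z}$. Here $|c^{(i)}|\lesssim s^{-1-i}$ and $\omega=\pm\lambda_j^{-1}\pm\lambda_{j'}^{-1}$, with $j,j'$ active. Because the $\lambda_j$ are powers of two, each such $\omega$ is either zero or satisfies $|\omega|\asymp(\kappa\ell)^{-1}$. Consequently
$$
|\partial_s^i\partial_Z^k\Phi_2|\lesssim\frac{(\kappa\ell)^2}{s}\,s^{-i}(\kappa\ell)^{-k}. \tag{15}
$$
By (10), (11), (14) and (15), the last three terms of (13) are bounded in absolute value by a constant times
$$
\frac{\kappa\ell}{As^2}+\frac{\kappa A\ell}{s^2}+\frac{\kappa^2\ell^2}{s^3}\lesssim\kappa\,\frac\mu s .
$$
Thus $\mathcal L\Phi\ge0$ if $\kappa$ is small enough.

Next put
$$
P(s)=s/A^2\asymp s^{-5/8}+R^{-1/8}s^{-3/8}.
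$$
On $[1,R]$ we have $R^{-1/2}\lesssim P$ and $q\lesssim P/s$, so integration gives $\Phi_0\lesssim P$. By (10), (14) and (15), $|\Phi_1|+|\Phi_2|\lesssim\kappa P$. Since $P(R)\asymp R^{-1/2}=\Phi_0(R)$, we get $\Phi(R,\cdot)\ge0$ for small $\kappa$.

On $[1,3/2]$ we have $\Psi=0$ and $q\ge1$, so $\Phi(1,\cdot)=\Phi_0(1)\ge1/2$. Fix $\kappa$ to meet the two smallness conditions. Then
$$
\mathcal L\Phi\ge0,\qquad\Phi(1,\cdot)\ge\tfrac12,\qquad\Phi(R,\cdot)\ge0,\qquad|\Phi|\lesssim P. \tag{16}
$$

**Step 3: the scalar.** On the periodic strip $1<s<R$, solve
$$
\mathcal L\theta=0,\qquad\theta(1,\cdot)=1,\qquad\theta(R,\cdot)=0 .
$$
The operator is elliptic, with smooth coefficients and no zeroth-order term. So there is a unique solution, smooth up to the boundary [7]. The maximum principle and (16) give $0\le\theta\le\min\{1,2\Phi\}$. Hence
$$
\int_1^R\langle\theta^2\rangle\,ds\lesssim\int_1^R\big(s^{-5/4}+R^{-1/4}s^{-3/4}\big)\,ds\lesssim1 .
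$$

For the gradient, test the equation with $\theta-\theta_0$, where $\theta_0=(3-2s)_+$. The transport term contributes nothing, because $\{\Psi,\theta\}\theta_0=0$ and
$$
\int_1^R\langle\{\Psi,\theta\}\theta\rangle\,ds=\tfrac12\big[\langle\Psi_Z\theta^2\rangle\big]_1^R=0 .
$$
By Cauchy–Schwarz, $\int_1^R\langle|\nabla\theta|^2\rangle\,ds\le\int_1^R|\theta_0'|^2\,ds=2$.

Finally set $\Theta=\chi(s/R)\theta$, where $0\le\chi\le1$ is smooth, equal to $1$ on $[0,1/2]$ and to $0$ on $[3/4,\infty)$. Only the bound on $\mathcal L\Theta$ remains to be checked. We have
$$
\mathcal L\Theta=R^{-1}\chi'\,(\Psi_Z\theta-2\theta_s)-R^{-2}\chi''\,\theta .
$$
This is supported in $R/2\le s\le R$, where $|\Psi_Z|\lesssim R^{1/2}$ and $\theta\lesssim R^{-1/2}$. Therefore $\|\mathcal L\Theta\|_*\lesssim R^{-1/2}+R^{-1}+R^{-2}$. ∎

## 4. Proof of Theorem 3

**Step 1: scales and coordinates.** Choose $\delta,R\in2^{\mathbb Z}$ with $\delta\asymp\nu^{3/4}\gamma^{-1/2}$ and $R\asymp\delta/\nu$. Since $\nu^{3/10}\le\gamma\le1$,
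$$
R\gtrsim\nu^{-1/4},\qquad\delta R\lesssim\nu^{1/5},\qquad\nu\lesssim\delta,\qquad\delta^{1/2}\lesssim\gamma\asymp\delta^{-1/2}R^{-3/2}. \tag{17}
$$
We must construct a solution with $F\lesssim\delta^{1/2}$ and $G\lesssim\gamma$.

Let $\mathcal R$ be a Riemann map from $\Sigma$ to the unit disc. Since $\partial\Sigma$ is smooth, $\mathcal R$ extends to a smooth diffeomorphism of the closures (Kellogg's theorem; see [6]). Define
$$
y+\mathrm iz=-\log\mathcal R(r+\mathrm ih),\qquad s=1+y/\delta,\qquad Z=z/\delta .
$$
Then $(y,z)\in[0,1]\times\mathbb R/2\pi\mathbb Z$ are conformal coordinates on a collar of $\partial\Sigma=\{y=0\}$.

Take $\Psi,\Theta,\lambda$ from Proposition 6. For small $\nu$ we have $3\delta R<1$, and $\delta\lambda$ is a power of two less than $1$. Hence
$$
\psi=\nu\Psi(s,Z),\qquad\varphi=\Theta(s,Z)
$$
are $2\pi$-periodic in $z$ and extend by zero to smooth functions on $\overline\Sigma$.

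A function $k(s,Z)$ with the same period and supported in $s\le3R$ satisfies $\|k\|\lesssim\delta^{1/2}\|k\|_*$. In particular,
$$
\|\varphi\|\lesssim\delta^{1/2},\qquad\|\nabla\varphi\|\lesssim\delta^{-1/2},\qquad|\psi|\lesssim\nu R^{3/4}\lesssim\delta. \tag{18}
$$

Define
$$
v=\psi_h\,e_r-(\psi_r+\psi/r)\,e_h,\qquad\sigma=(1-\varphi)U,\qquad u^\sharp=v+\sigma e_\alpha .
$$
The field $u^\sharp$ is smooth and divergence-free, and it vanishes on $\Gamma$. Let $\Delta_2=\partial_r^2+\partial_h^2$. By conformality, every scalar function $k$ on the collar satisfies
$$
v\cdot\nabla k=\frac\nu{\delta^2}|\nabla y|^2\{\Psi,k\}-\frac\psi r\,k_h,\qquad\Delta_2k=\frac{|\nabla y|^2}{\delta^2}(k_{ss}+k_{ZZ}). \tag{19}
$$

**Step 2: the force that drives the rolls.** Each cylindrical component of $v$ has the form
$$
\frac\nu\delta\big(a_1\Psi_s+a_2\Psi_Z+\delta a_3\Psi\big),
$$
where the $a_i$ are fixed smooth functions of $(y,z)$. Each $s$- or $Z$-derivative of a coefficient $a_i$ produces a factor $\delta$. On the support of $\Psi$ we have $\delta\lesssim s^{-1}\lesssim\ell^{-1}$. The components of $v$ therefore satisfy
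$$
|\partial_s^i\partial_Z^kv|\lesssim V\,s^{-i}\ell^{-k},\qquad V:=\frac A{R\ell}=\frac{s^{1/2}}{R\mu^3}.
$$
By (10),
$$
\|v\|^2\lesssim\frac\delta{R^2}\int_1^{3R}s\,(R/s)^{3/8}\,ds\lesssim\delta. \tag{20}
$$
Apply (19) to the components of $v$. Using $\nu\asymp\delta/R$ and $\delta\ell\lesssim\delta s\lesssim1$, we get
$$
|v\cdot\nabla v|\lesssim\frac{V^2}{\delta s}+V^2\lesssim\frac{\mu^{-6}}{\delta R^2},\qquad\nu|\Delta v|\lesssim\frac{\nu V}{(\delta\ell)^2}\asymp\frac{\mu^{-7}}{\delta R^2}.
$$
The second bound includes the lower-order terms of the cylindrical vector Laplacian, since $r$ is bounded below. Consequently
$$
\|v\cdot\nabla v-\nu\Delta v\|^2\lesssim\frac1{\delta R^4}\int_1^{3R}(R/s)^{7/8}\,ds\lesssim\frac1{\delta R^3}\asymp\gamma^2. \tag{21}
$$

**Step 3: the full residual.** For a vector field $a$, put
$$
g[a]=\partial_ta+a\cdot\nabla a-\nu\Delta a-\partial_t\bar u-\bar u\cdot\nabla\bar u .
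$$
A divergence-free field $a$ vanishing on $\Gamma$ solves the Navier–Stokes equations with force $\bar f+g[a]$ and with the Euler pressure.

The $(r,h)$-part of $g[u^\sharp]$ is
$$
v\cdot\nabla v-\nu\Delta v+\frac{U^2-\sigma^2}{r}\,e_r .
$$
Since $|U^2-\sigma^2|\lesssim\varphi$, its norm is $O(\gamma)$ by (17), (18) and (21).

The $e_\alpha$-component of $g[u^\sharp]$ is
$$
\begin{aligned}
&-\varphi\,\partial_tU+v\cdot\nabla\sigma+\frac{(v\cdot e_r)\,\sigma}r-\nu\big(\Delta_2+r^{-1}\partial_r-r^{-2}\big)\sigma\\
&\qquad=-U\,(v\cdot\nabla\varphi-\nu\Delta_2\varphi)+O\big(\varphi+|v|+\nu|\nabla\varphi|+\nu\big).
\end{aligned}
$$
The remainder has norm $O(\delta^{1/2})$ by (17), (18) and (20). For the main term, (19) gives
$$
v\cdot\nabla\varphi-\nu\Delta_2\varphi=\frac\nu{\delta^2}|\nabla y|^2\,\mathcal L\Theta-\frac\psi r\,\varphi_h .
$$
By Proposition 6 and (18), its norm is at most a constant times
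$$
\nu\delta^{-3/2}R^{-1/2}+\delta^{1/2}\lesssim\gamma .
$$
We have shown that
$$
\sup_{t\le T}\|u^\sharp-\bar u\|\lesssim\delta^{1/2},\qquad\sup_{t\le T}\|g[u^\sharp]\|\lesssim\gamma. \tag{22}
$$

**Step 4: the initial condition.** Let $\sigma^\flat$ solve
$$
\partial_t\sigma^\flat=\nu\big(\Delta_2+r^{-1}\partial_r-r^{-2}\big)\sigma^\flat\ \text{ in }\Sigma,\qquad\sigma^\flat|_{\partial\Sigma}=0,\qquad\sigma^\flat(0)=U(0).
$$
Then $u^\flat=\sigma^\flat e_\alpha$ is divergence-free and satisfies $\partial_tu^\flat=\nu\Delta u^\flat$. It lies in $C([0,T];H)\cap L^2(0,T;H^1_0)$ and is smooth up to $\Gamma$ for $t>0$. It is bounded by the maximum principle.

For $t_0\in(0,T)$, let $\eta(t)$ be smooth and nondecreasing, equal to $0$ near $t=0$ and to $1$ for $t\ge t_0$. Define
$$
u=\eta\,u^\sharp+(1-\eta)\,u^\flat,\qquad f=\bar f+g[u].
$$
Then $u(0)=\bar u(0)$. If $t_0$ is small enough, continuity gives $\|u^\flat-\bar u\|\le\delta^{1/2}$ on $[0,t_0]$. Together with (22), this yields $F\lesssim\delta^{1/2}\asymp\nu^{3/8}\gamma^{-1/4}$.

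For $t\ge t_0$ we have $g[u]=g[u^\sharp]$. On $(0,t_0)$,
$$
g[u]=\eta'\,(u^\sharp-u^\flat)+\Big\{\eta\,(\partial_t-\nu\Delta)u^\sharp+u\cdot\nabla u-\partial_t\bar u-\bar u\cdot\nabla\bar u\Big\}.
$$
Since $\int|\eta'|=1$, the first term has $L^1_tL^2_x$ norm $O(\delta^{1/2})$. The term in braces is bounded pointwise by $C_{\nu,\gamma}(1+|\nabla u^\flat|)$, with $C_{\nu,\gamma}$ independent of $t_0$. Its norm in $L^1(0,t_0;L^2)$ therefore tends to zero with $t_0$. Choose $t_0$ so that this norm is at most $\gamma$. Then $G\lesssim\gamma$.

Finally, $u$ is a bounded classical solution for $t>0$ and belongs to $C([0,T];H)\cap L^2(0,T;H^1_0)$. The weak formulation and the energy equality hold on $[\varepsilon,t]$, and they extend to $[0,t]$ as $\varepsilon\to0$. Thus $u$ is a Leray–Hopf solution. ∎
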